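\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Reps}{\mathcal{S}}

\title{The Kac Polynomial at One by Counting Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short elementary proof of the formula of Franzen and Weist
which expresses the value at one of a Kac polynomial through the universal
(abelian) covering quiver. The proof counts absolutely indecomposable
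representations over a finite field up to rescaling of the basis vectors.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite quiver and $\alpha$ a dimension vector. By a theorem of
Kac \cite[\S 1.15]{Kac}, there is a polynomial $a_{\Gamma,\alpha}$ with integer
coefficients such that, for every prime power $q$, the absolutely indecomposable
representations of $\Gamma$ over $\F_q$ of dimension vector $\alpha$ fall into
$a_{\Gamma,\alpha}(q)$ isomorphism classes.

Franzen and Weist showed that the value of this polynomial at one can be computed
on the universal abelian covering quiver $\hat\Gamma$. The purpose of this note
is to give an elementary proof of their result, for all quivers and all dimension
vectors.

\begin{thm}[{\cite[Theorem 1.1]{FW}}]\label{t:main}
Let $\Reps$ contain exactly one member of each equivalence class of dimension
vectors of $\hat\Gamma$ compatible with $\alpha$. Then
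\[
  a_{\Gamma,\alpha}(1)=\sum_{\beta\in\Reps}a_{\hat\Gamma,\beta}(1).
\]
\end{thm}

The proof in \cite{FW} starts from the cohomological description of the Kac
polynomial due to Crawley-Boevey--Van den Bergh \cite{CBvdB} for indivisible
$\alpha$ and to Hausel--Letellier--Rodriguez-Villegas \cite{HLV} in general. It
then applies torus localization to quiver varieties. For divisible $\alpha$ this
has to be done compatibly with a Weyl group which acts only on cohomology.

Our proof takes from the theory of Kac polynomials only their existence. The idea
is to divide the set of absolutely indecomposable points of the representation
space by the diagonal matrices, instead of by the whole base change group. Modulo
$q-1$, this multiplies the count by $\alpha!=\prod_i\alpha_i!$
(Proposition~\ref{p:count}). In return, each orbit has a well-defined coefficient
quiver. We then rescale the arrows by $\ell$-th roots of unity, for a large prime
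$\ell$ dividing $q-1$. An orbit can be fixed only if its coefficient quiver lifts
to $\hat\Gamma$ (Proposition~\ref{p:fix}), and the lifts are counted by
multinomial coefficients (Proposition~\ref{p:graded}). The factorials cancel,
which gives the formula modulo every large prime. Since the basis is kept, no
action has to be lifted from an isomorphism class to a representation, and the
existence and uniqueness of gradings become statements about a connected graph.
Divisibility of $\alpha$ plays no role.

In Section~\ref{s:cover} we also deduce the version for the universal covering
quiver $\tilde\Gamma$.

\begin{cor}[{\cite[Corollary 1.2]{FW}}]\label{c:main}
We have $a_{\Gamma,\alpha}(1)=\sum_\gamma a_{\tilde\Gamma,\gamma}(1)$, with one
summand for each equivalence class of dimension vectors $\gamma$ of
$\tilde\Gamma$ compatible with $\alpha$.
\end{cor}

Several ingredients come from earlier work. Rescaling the arrows in order to reach
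a covering quiver is the method of Reineke \cite{Reineke} and Weist \cite{Weist},
and it is also the action used in \cite{FW}. Iterating it is due to Weist.
Gradings of coefficient quivers were used by Cerulli Irelli \cite{CI} and Haupt
\cite{Haupt} to compute Euler characteristics of quiver Grassmannians. Passing to
a maximal torus at the cost of the order of the Weyl group is the familiar
principle of abelianization, and a different relation between torus orbits,
connected graphs and Kac polynomials appears in \cite{GLV}. Lemma~\ref{l:push} is
a case of a classical result of Gordon--Green \cite[Theorem 3.2]{GG} and Gabriel
\cite[Lemma 3.5]{Gabriel}, see also \cite[Section 3.1]{Kinser}; we prove the case
we need by computing two traces. Finally, \cite{FW} mentions an unpublished note
in which Kinser and Derksen sketch another proof of Theorem~\ref{t:main}. We have
not seen that note and cannot say how far it overlaps with the present argument.

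\section{Terminology}\label{s:term}

We write $\Gamma_0$ and $\Gamma_1$ for the sets of vertices and arrows of
$\Gamma$. Loops and multiple arrows are allowed. Indecomposable representations
are non-zero by definition, so we may assume $\alpha\neq0$. Put
$n=\sum_i\alpha_i$.

Let $k=\F_q$, with algebraic closure $\bar k$. The group
$\GL_\alpha=\prod_i\GL_{\alpha_i}(k)$ acts on
\[
  R(\Gamma,\alpha)=\bigoplus_{a\colon i\to j}\Hom_k(k^{\alpha_i},k^{\alpha_j})
\]
by $(g\cdot x)_a=g_jx_ag_i^{-1}$. We regard a point $x$ as a representation on the
space $V=\bigoplus_ik^{\alpha_i}$, whose standard basis we denote by
$B=\bigsqcup_iB_i$. Let $D_\alpha=(k^\times)^B$ be the subgroup of diagonal
matrices in $\GL_\alpha$. Let $X(\Gamma,\alpha)\subseteq R(\Gamma,\alpha)$ be the
set of points which are absolutely indecomposable, that is, indecomposable over
$\bar k$.

Over $\bar k$, a representation is the direct sum of the generalized eigenspaces
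of any of its endomorphisms. Hence \emph{an endomorphism of an indecomposable
representation over $\bar k$ has only one eigenvalue}. If the endomorphism is
defined over $k$, this eigenvalue is Galois invariant and so lies in $k$.

The quiver $\hat\Gamma$ has vertex set $\Gamma_0\times\Z^{\Gamma_1}$ and an arrow
\[
  (a,\chi)\colon(i,\chi)\to(j,\chi+e_a)
\]
for each arrow $a\colon i\to j$ of $\Gamma$ and each $\chi\in\Z^{\Gamma_1}$, where
$e_a$ is the unit vector. Its dimension vectors $\beta$ are required to have
finite support. We view $\supp\beta$ as a full subquiver, and
$a_{\hat\Gamma,\beta}$, $R(\hat\Gamma,\beta)$, $X(\hat\Gamma,\beta)$, $D_\beta$
and $\beta!$ refer to this finite quiver. We call $\beta$ \emph{compatible} with
$\alpha$ if $\sum_\chi\beta_{i,\chi}=\alpha_i$ for all $i$. Two dimension vectors
are \emph{equivalent} if they differ by a translation by an element of
$\Z^{\Gamma_1}$.

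No non-zero translation preserves a non-empty finite set. Thus every compatible
$\beta$ is moved into $\Reps$ by exactly one translation. Only finitely many
$\beta\in\Reps$ have connected support, and $X(\hat\Gamma,\beta)$ is empty for the
others, so all sums over $\Reps$ below are finite.

\section{Counting Representations with a Basis}\label{s:count}

\begin{prop}\label{p:count}
We have
$|X(\Gamma,\alpha)/D_\alpha|\equiv\alpha!\,a_{\Gamma,\alpha}(1)\pmod{q-1}$.
\end{prop}

\begin{proof}
Let $x\in X(\Gamma,\alpha)$ and $m=\dim_k\End(x)$. Every endomorphism of $x$ is
uniquely the sum of a scalar in $k$ and a nilpotent endomorphism. So there are
$q^{m-1}$ nilpotent endomorphisms and $(q-1)q^{m-1}$ automorphisms. Moreover, a
diagonal automorphism is a scalar, so every $D_\alpha$-orbit in $X(\Gamma,\alpha)$
has $(q-1)^{n-1}$ elements. The number $N$ of $D_\alpha$-orbits in
$\GL_\alpha\cdot x$ therefore satisfies
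\[
  q^{m-1}N=\frac{|\GL_\alpha|}{(q-1)^n}
  =\prod_{i}\prod_{r=0}^{\alpha_i-1}\bigl(q^r+q^{r+1}+\dots+q^{\alpha_i-1}\bigr).
\]
Hence $N\equiv\alpha!$ modulo $q-1$. Now sum over the $a_{\Gamma,\alpha}(q)$
isomorphism classes and use $a_{\Gamma,\alpha}(q)\equiv a_{\Gamma,\alpha}(1)$.
\end{proof}

\section{Torus Action}\label{s:torus}

The \emph{coefficient quiver} of $x\in R(\Gamma,\alpha)$, as in \cite{Ringel}, has
vertex set $B$ and an arrow $b\xrightarrow{a}b'$ whenever the $(b',b)$-entry of
the matrix $x_a$ is non-zero. It depends only on the $D_\alpha$-orbit of $x$. Its
connected components span direct summands of $x$, so it is connected if $x$ is
indecomposable. A \emph{grading} of $x$ is a map $d\colon B\to\Z^{\Gamma_1}$ such
that
\begin{equation}\label{e:grading}
  d(b')=d(b)+e_a
\end{equation}
for every arrow $b\xrightarrow{a}b'$. Abbreviate $X=X(\Gamma,\alpha)$, and let
$X^\gr\subseteq X$ be the set of points which admit a grading.

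\begin{prop}\label{p:fix}
If $\ell>n$ is a prime dividing $q-1$, then
$|X/D_\alpha|\equiv|X^\gr/D_\alpha|\pmod\ell$.
\end{prop}

\begin{proof}
Let $\mu_\ell\subseteq k^\times$ be the subgroup of order $\ell$. The $\ell$-group
$T=\mu_\ell^{\Gamma_1}$ acts on $R(\Gamma,\alpha)$ by $(t.x)_a=t_ax_a$. This action
commutes with $D_\alpha$ and changes neither the subrepresentations over $\bar k$
nor the coefficient quiver. So $T$ acts on $(X\setminus X^\gr)/D_\alpha$, and it
suffices to show that it has no fixed point there.

Suppose that $T$ fixes the $D_\alpha$-orbit of $x\in X$. Choose a spanning tree of
the coefficient quiver, and a map $d$ which satisfies \eqref{e:grading} on the
arrows of this tree. We claim that $d$ is a grading.

Given $t\in T$, choose $s\in D_\alpha$ with $s\cdot x=t.x$. Comparing non-zero
matrix entries gives $s_{b'}=t_as_b$ for every arrow $b\xrightarrow{a}b'$. Write
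$t^\chi=\prod_at_a^{\chi_a}$. The function $b\mapsto s_bt^{-d(b)}$ is constant
along the tree, hence on $B$. For an arbitrary arrow $b\xrightarrow{a}b'$, the
vector $\chi=d(b)+e_a-d(b')$ therefore satisfies
\[
  t^\chi=t_as_bs_{b'}^{-1}=1.
\]
This holds for all $t\in T$, so every entry of $\chi$ is divisible by $\ell$. But
the path from $b'$ to $b$ in the tree has at most $n-1$ edges, so $\chi$ is a sum
of at most $n<\ell$ signed unit vectors. Thus $\chi=0$, and $x\in X^\gr$.
\end{proof}

\section{Graded Representations}\label{s:graded}

Fix a map $d\colon B\to\Z^{\Gamma_1}$. Let $V_{i,\chi}$ be the span of those
$b\in B_i$ with $d(b)=\chi$, and call the dimension vector
$\beta=(\dim V_{i,\chi})_{i,\chi}$ the \emph{type} of $d$. It is compatible with
$\alpha$. The map $d$ is a grading of $x$ if and only if
$x_a(V_{i,\chi})\subseteq V_{j,\chi+e_a}$ for all $a\colon i\to j$ and all $\chi$.
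Restricting the maps $x_a$ to these blocks gives a bijection
\begin{equation}\label{e:blocks}
  \{x\in R(\Gamma,\alpha)\mid d\text{ is a grading of }x\}
  \longrightarrow R(\hat\Gamma,\beta),\qquad x\mapsto\hat x,
\end{equation}
which is equivariant for $D_\alpha=(k^\times)^B=D_\beta$.

\begin{lem}\label{l:push}
Suppose that $\operatorname{char}k>n$. Then $x$ is absolutely indecomposable if
and only if $\hat x$ is.
\end{lem}

\begin{proof}
We work over $\bar k$. A decomposition of $\hat x$ is also one of $x$. Conversely,
let $\hat x$ be indecomposable and let $f$ be an idempotent endomorphism of $x$,
of rank $r$. We must show that $r=0$ or $r=n$.

Write $f=\sum_\chi f_\chi$, where $f_\chi$ maps each $V_{i,\xi}$ to
$V_{i,\xi+\chi}$. Since the maps $x_a$ are homogeneous, every $f_\chi$ is an
endomorphism of $x$. Hence $f_0$ and the products $f_\chi f_{-\chi}$, which have
degree zero, are endomorphisms of $\hat x$, and each of them has only one
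eigenvalue. Let $\lambda$ be that of $f_0$. For $\chi\neq0$ the map $f_\chi$ is
nilpotent, because only finitely many degrees occur in $V$. So $f_\chi f_{-\chi}$
is not invertible, and its eigenvalue is $0$. As homogeneous maps of non-zero
degree have trace zero, we obtain in $\bar k$
\[
  r=\tr(f)=\tr(f_0)=n\lambda,\qquad
  r=\tr(f^2)=\sum_\chi\tr(f_\chi f_{-\chi})=\tr(f_0^2)=n\lambda^2.
\]
Thus $r^2=n^2\lambda^2=nr$ in $\bar k$. Since
$0\le r\le n<\operatorname{char}k$, this forces $r=0$ or $r=n$.
\end{proof}

\begin{prop}\label{p:graded}
If $\operatorname{char}k>n$, then
\[
  |X^\gr/D_\alpha|=\sum_{\beta\in\Reps}\frac{\alpha!}{\beta!}\,
  |X(\hat\Gamma,\beta)/D_\beta|.
\]
\end{prop}

\begin{proof}
The coefficient quiver of $x\in X^\gr$ is connected, so its grading is unique up
to adding a constant. Adding a constant translates the type, so $x$ has exactly
one grading whose type lies in $\Reps$. Sort the points of $X^\gr$ by this
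grading. For each $\beta\in\Reps$ there are $\alpha!/\beta!$ maps $d$ of type
$\beta$. By \eqref{e:blocks} and Lemma~\ref{l:push}, each of them contributes a
copy of $X(\hat\Gamma,\beta)$, on which $D_\alpha$ acts as $D_\beta$.
\end{proof}

\section{Finishing the Proof of the Main Result}\label{s:proof}

Fix a prime $p>n$. For any prime $\ell>p$ take $q=p^{\ell-1}$, so that $\ell$
divides $q-1$. Apply Propositions~\ref{p:count}, \ref{p:fix} and \ref{p:graded},
and then Proposition~\ref{p:count} to the support of each $\beta$. Modulo $\ell$,
this gives
\[
  \alpha!\,a_{\Gamma,\alpha}(1)\equiv|X/D_\alpha|\equiv|X^\gr/D_\alpha|
  =\sum_{\beta\in\Reps}\frac{\alpha!}{\beta!}\,|X(\hat\Gamma,\beta)/D_\beta|
  \equiv\alpha!\sum_{\beta\in\Reps}a_{\hat\Gamma,\beta}(1).
\]
The two outer terms are integers which do not depend on $\ell$, so they are equal.
Dividing by $\alpha!$ proves Theorem~\ref{t:main}.\qed

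\section{Passing to the Universal Covering Quiver}\label{s:cover}

Let $F$ be the free group on $\Gamma_1$. The quiver $\tilde\Gamma$ has vertex set
$\Gamma_0\times F$ and arrows $(a,w)\colon(i,w)\to(j,wa)$ for $a\colon i\to j$.
Its underlying graph is a forest. The group $F$ translates it from the left, and
compatibility and equivalence are defined as for $\hat\Gamma$.

\begin{proof}[Proof of Corollary~\ref{c:main}]
Call a morphism of quivers an \emph{immersion} if it never identifies two arrows
with a common source, nor two arrows with a common target. A \emph{tree over}
$(\Gamma,\alpha)$ consists of a finite tree quiver $S$, an immersion $S\to\Gamma$,
and a dimension vector $\gamma$ of $S$ with positive entries whose sum over the
fiber of each vertex $i$ is $\alpha_i$. Let $\tau(\Gamma,\alpha)$ be the sum of
the numbers $a_{S,\gamma}(1)$ over the isomorphism classes of such trees.

An immersion of a tree into $\Gamma$ lifts to an immersion into $\tilde\Gamma$,
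and to one into $\hat\Gamma$, in both cases uniquely up to translation. An
immersion of a tree into a forest preserves reduced walks, so it is an isomorphism
onto a full subquiver. This has three consequences.
\begin{enumerate}
\item[(a)] The isomorphism classes of trees over $(\Gamma,\alpha)$ correspond to
the equivalence classes of compatible dimension vectors of $\tilde\Gamma$ with
connected support. So $\tau(\Gamma,\alpha)$ is the sum in the corollary.
\item[(b)] Each tree over $(\Gamma,\alpha)$ has exactly one lift which is a tree
over $(\hat\Gamma,\beta)$ for some $\beta\in\Reps$. So
$\tau(\Gamma,\alpha)=\sum_{\beta\in\Reps}\tau(\hat\Gamma,\beta)$.
\item[(c)] If $\supp\alpha$ is a tree, then it is the only tree over
$(\Gamma,\alpha)$. So $\tau(\Gamma,\alpha)=a_{\Gamma,\alpha}(1)$ in this case.
\end{enumerate}

We prove $\tau(\Gamma,\alpha)=a_{\Gamma,\alpha}(1)$ for all $(\Gamma,\alpha)$ by
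induction on $n-v(\alpha)\geq0$, where $v(\alpha)$ is the number of vertices of
$\supp\alpha$. By (b) and Theorem~\ref{t:main}, it suffices to show that
$\tau(\hat\Gamma,\beta)=a_{\hat\Gamma,\beta}(1)$ for each $\beta\in\Reps$. If
$\supp\beta$ is disconnected, both sides vanish. If $v(\beta)>v(\alpha)$, the
induction hypothesis applies to the quiver $\supp\beta$. In the remaining case
$\supp\beta$ is connected and its projection to $\Gamma$ is injective on vertices,
hence on arrows. A cycle in its underlying graph would then give a vanishing
signed sum of distinct unit vectors $e_a$, which is impossible. So $\supp\beta$ is
a tree, and (c) applies.
\end{proof}

\section{Concrete Examples}

Let $\Gamma$ have one vertex and one loop, and let $\alpha=2$, so that
$a_{\Gamma,\alpha}(q)=q$. The set $X$ consists of the $q(q^2-1)$ non-scalar
$2\times2$ matrices with a single eigenvalue. They form $q(q+1)$ orbits under
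$D_\alpha$. Exactly two orbits admit a grading, namely those of the two
off-diagonal matrix units. They correspond to the $2!$ ways of placing the basis
vectors at the ends of an arrow of $\hat\Gamma$. The number of remaining orbits is
$(q-1)(q+2)$, in accordance with Proposition~\ref{p:fix}.

Now let $\Gamma$ be the Kronecker quiver with three arrows and $\alpha=(2,3)$, an
example taken from \cite[Section 9]{FW}. Nineteen vectors $\beta\in\Reps$
contribute. Eighteen of them have all entries at most one and are supported on
trees, and each of these has a single $D_\beta$-orbit in $X(\hat\Gamma,\beta)$.
The last is the root $(2,1,1,1)$ of $D_4$, which has $\beta!=2$ and $q(q+1)$
orbits. As $\alpha!=12$, Proposition~\ref{p:graded} gives, in characteristic
greater than five,
\[
  |X^\gr/D_\alpha|=18\cdot12+6q(q+1)\equiv12\cdot19\pmod{q-1}.
\]
This agrees with the value $a_{\Gamma,\alpha}(1)=19$ found there.

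\end{document}
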